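\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Comment}[section]
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Program evaluation for arbitrary decision problems]{Program Evaluation with an Unknown Propensity Score: Orthogonality for Arbitrary Decision Problems}
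\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Neyman orthogonality, propensity score, approximate sparsity, comparison of experiments, minimax risk, honest inference}

\begin{abstract}
Orthogonal moment conditions remove the effect of an estimated propensity score on smooth treatment effect parameters. We show that this effect can be removed from every decision problem with finitely many actions. Take any test, estimator or policy rule designed for an experiment with $n$ units and known assignment probabilities. Some procedure based on $(1+o(1))n$ observational units reproduces its output distribution in total variation, uniformly over the outcome distributions. For a logistic propensity score with $p\gg n$ sub-Gaussian controls and approximate sparsity $s$, this holds if $s^2\log^2(p\vee n)\log^2n=o(n)$ and the procedure has polynomially many outputs. We need no model for the outcomes, no smoothness of the target, and no condition on instrument strength. In particular, for every bounded loss, knowing the propensity score is worth a vanishing fraction of the sample in minimax risk.

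These results follow from a finite-sample inequality that applies to any ignorable mechanism, including dynamic treatments and missing data, and that contains a product-rate condition as a special case. The sparsity condition is sharp up to logarithmic factors, and the limit on the number of outputs cannot be dropped. The procedures are shown to exist; we give no efficient algorithm for them.
\end{abstract}

\maketitle

\section{Introduction}

Program evaluation is easiest when assignment probabilities are known. They deliver unbiased estimates and exact tests without any model for the outcome, and much of the optimality theory for testing, subgroup analysis and treatment choice is developed in this setting. In an observational study the probabilities, known as the propensity score, must be estimated, often from more controls than there are observations.

Belloni, Chernozhukov, Fern\'andez-Val and Hansen \cite{BCFH}, henceforth BCFH, showed that this estimation can be harmless. They treat parameters defined by Neyman orthogonal moment conditions, and smooth functionals of such parameters. If the propensity score and the outcome regressions are approximately sparse, then inference is uniformly valid and efficient. The argument rests on a Taylor expansion of the moment condition. It therefore says nothing about problems without such an expansion, such as a conditional effect at a point, the value of an optimal policy when there are ties, or a randomization test with a complicated statistic. Each of these has needed its own construction.

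In this paper we ask what an unknown propensity score costs in an \emph{arbitrary} decision problem. Two answers are classical. It costs nothing in the efficiency bound for the average treatment effect \cite{Hahn}. If it is unrestricted, it can make uniformly consistent estimation impossible \cite{RR}. The obvious general argument, which treats an estimated score as the truth, needs an estimation error of order $o(n^{-1/2})$. This is not available even in a parametric model.

Our \emph{first main contribution} is to show that, under the growth condition on sparsity used by BCFH, the cost is asymptotically zero. Every procedure for an experiment with polynomially many possible outputs can be emulated from an observational sample that is larger by a vanishing fraction (Theorem \ref{thm:te}). Level, power, coverage and minimax risk all carry over, with their exact constants. The outcome distribution is unrestricted.

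Our \emph{second main contribution} is the general inequality behind this result (Theorem \ref{thm:main}). Let the likelihood of any model be multiplied by $1+h$, where $h$ is unknown, has size at most $\epsilon$, and has mean zero under every member of the model. A direct comparison of the two likelihoods needs $\epsilon\sqrt n\to0$. We show that, for a fixed number of outputs, it is enough that $\epsilon\to0$ and
\[
J=\int_0^\epsilon\sqrt{H(u)\wedge R}\,du\to0 .
\]
Here $H$ is the metric entropy of the class containing $h$, and $R$ is the cumulative error of the best outcome predictor. The bound through $H$ requires nothing of the outcomes. The bound through $R$ is a product-rate condition that requires nothing of the entropy. Thus the rate conditions of debiased machine learning have counterparts that cover all finite decision problems, with no moment function.

We also show where the result stops (Section \ref{sec:limits}). It fails for a simple test once $s\log p\gg\sqrt n$. It also fails if the output is the whole data set, even when $s=1$. Hence our theorem cannot be obtained by matching or resampling the observational data into an experimental sample.

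Our results concern what is statistically possible. The emulating procedure comes from a minimax argument and depends on the model, including an upper bound on $s$. For smooth parameters the estimators of BCFH remain the practical choice.

\subsection*{Links to the literature}
For regular functionals, the approach of BCFH was extended by cross-fitting in \cite{DML}. Later work removed or weakened the conditions on one of the two nuisance functions \cite{AIW,BWZ,LWW,GYCF}. The closest result is that of Wang and Shah \cite{WS}. They estimate average effects at the root-$n$ rate under a sparse logistic propensity score and arbitrary outcome regressions. We reach all finite decision problems under similar assumptions, though without their explicit estimator. Oracle rates have also been obtained for policy learning \cite{AW}, excess risk \cite{FS} and conditional effects \cite{KBRW}, by arguments specific to the loss. Aronow et al.\ \cite{ARSSS} emphasize the gap between experiments and observational studies; we give a general condition under which it closes.

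A second literature starts, as we do, from a procedure that is valid under a known design. Berrett et al.\ \cite{BWBS} bound the error in the level of a randomization test by the total variation error of the estimated design. Making this error small takes an auxiliary sample much larger than the main one; see also \cite{ZCL}. Barber and Janson \cite{BJ} condition on an approximately sufficient statistic of a parametric model. Heng, Shen and Guo \cite{HSG} combine confidence sets over many regenerated propensity scores. These methods address validity and do not reproduce the output distribution of an arbitrary procedure.

The quantity we bound is Le Cam's deficiency for $k$-action problems \cite{LeCam,Torgersen}. The proof uses Lindeberg's replacement method with a softened minimum, as in \cite{Chatterjee,KM,CCK}. Averaging information over the sample size comes from the pinning lemma of \cite{Montanari}, and chaining of mutual information appears in \cite{AAV}. To our knowledge, the one-observation comparison of Bayes risks in Appendix \ref{app:main} is new.

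\subsection*{Plan of the Paper}
Section \ref{sec:setting} describes the treatment effects setting, and Section \ref{sec:te} gives the results for it. Section \ref{sec:general} contains the general theory, and Section \ref{sec:limits} the negative results. Notation and all proofs are in the appendices.

\section{The Treatment Effects Setting and Target Problems}\label{sec:setting}

\subsection{Observables and Parameters}
We observe independent copies of $W=(X,Z,D,Y)$. Here $X$ is a vector of controls, $Z\in\{0,1\}$ is an instrument, $D$ is the treatment, and $Y$ is an outcome with values in any measurable space. An exogenous treatment is the case $D=Z$. The law $P_{\theta,m}$ of $W$ has two components:
\begin{itemize}
\item the propensity score $m(x)=\Pr(Z=1\mid X=x)$;
\item the parameter $\theta$, which consists of the law of $X$ and the conditional law of $(D,Y)$ given $(Z,X)$.
\end{itemize}
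The pair $(\theta,m)$ ranges over a product set $\Theta\times\mM$. We assume that all the laws have densities with respect to one $\sigma$-finite product measure. The densities need not be smooth.

Our targets are arbitrary functions of $\theta$. They include local average and quantile treatment effects (LATE and LQTE), conditional effects, the welfare of a treatment rule, and bounds on the distribution of individual effects. They exclude effects on the treated, which depend on $m$. This exclusion is necessary, since knowing $m$ lowers the efficiency bound for those effects \cite{Hahn}.

\subsection{Procedures and the Experimental Benchmark}
A \emph{procedure} on $n$ observations with $k$ outputs is a Markov kernel $T$ from samples of size $n$ to $[k]=\{1,\dots,k\}$. We write $TP^n$ for the law of its output when the observations have law $P$. A test has $k=2$, and a choice among $k$ policies has $k$ outputs. An estimator of a bounded vector of fixed dimension, rounded to precision $n^{-10}$, has $\log k=O(\log n)$.

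For a loss $L:\Theta\times[k]\to[0,1]$, the minimax risk of the experiment with known propensity score $m$ is
\begin{equation}\label{eq:risk}
\mR_n(m)=\inf_T\sup_{\theta\in\Theta}\sum_{a=1}^kL(\theta,a)\,(TP_{\theta,m}^n)(a).
\end{equation}
The loss may depend on $n$. For example, it may indicate that an estimation error exceeds $tn^{-1/2}$, or $tn^{-1/3}$.

\section{Theory: Treatment Effects with a Sparse Propensity Score}\label{sec:te}

Let $f(X)\in\mathbb R^p$ be a dictionary of controls, let $\Lambda$ be the logistic function, and let $\bar p=p\vee n$.

\begin{assumption}[Approximate Sparsity]\label{ass:sparse}
The model is $\mM=\{\Lambda(f(\cdot)'\beta):\beta\in\mB\}$. For constants $A\ge1$ and $\gamma>1/2$ and a sparsity index $s\ge1$, the following hold.
(i) $\sup_x|f(x)'\beta|\le A$ for all $\beta\in\mB$.
(ii) For every $t\ge1$, each $\beta\in\mB$ is within Euclidean distance $At^{-\gamma}\sqrt{s\log\bar p/n}$ of a vector with at most $ts$ nonzero entries.
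(iii) Under every $\theta\in\Theta$, for all $v\in\mathbb R^p$ and $q\ge2$,
\[
\|f(X)'v\|_{P,2}\ge\|v\|_2/A,\qquad \|f(X)'v\|_{P,q}\le A\sqrt q\,\|v\|_2 .
\]
\end{assumption}

\begin{remark}
Condition (ii) covers exact sparsity. It also covers ordered coefficients that decay like $j^{-a}$ with $a>1$, taking $s\asymp n^{1/(2a)}$. Unlike the condition in BCFH, it asks the approximation error to keep falling as terms are added. Example \ref{ex:product} treats unstructured errors. Condition (iii) asks for a sub-Gaussian dictionary, where BCFH ask for a bounded one. Nothing is assumed about $(D,Y)$.
\end{remark}

Define
\[
\delta_n=\frac{s\log\bar p\,(s\log\bar p+\log k)\,\log k\,\log n}{n},\qquad \rho_n=\delta_n^{1/8},\qquad r=\lceil\rho_nn\rceil,\qquad N=n+3r .
\]
If $\log k=O(\log n)$, then $\delta_n\to0$ whenever $s^2\log^2\bar p\,\log^2n=o(n)$. This is the growth condition in Assumption 4.2 of BCFH, and it gives $N=(1+o(1))n$.

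\begin{theorem}[\textbf{Emulation of Experiments and Equality of Minimax Risks}]\label{thm:te}
Suppose that Assumption \ref{ass:sparse} holds, $n\ge3$, $k\ge2$ and $\delta_n\le1$. There is an estimator $\hat m\in\mM$, based on $r$ observations, with $\E\|\hat m-m\|_{P,2}^2\le Cs\log\bar p/r$, for which the following hold. The constant $C$ depends only on $A$ and $\gamma$. All procedures have $k$ outputs, and $\tilde T$ denotes a procedure on $N$ observations that does not depend on $(\theta,m)$.

\smallskip
(a) For every family $(T_m)_{m\in\mM}$ of procedures on $n$ observations, there is a $\tilde T$ with
\[
\sup_{\theta,m}\big\|\tilde TP_{\theta,m}^N-\E_{\theta,m}\big[T_{\hat m}P_{\theta,\hat m}^n\big]\big\|_{\TV}\le C\rho_n .
\]

(b) Let $c'=\Lambda(-A)$ be the overlap constant. For every procedure $T$ on $n_*\le(2c'-\rho_n)n$ observations, there is a $\tilde T$ with
\[
\sup_{\theta,m}\big\|\tilde TP_{\theta,m}^N-TP_{\theta,1/2}^{n_*}\big\|_{\TV}\le C\rho_n .
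\]

(c) For every loss $L:\Theta\times[k]\to[0,1]$, there is a $\tilde T$ such that, for all $m\in\mM$,
\[
\sup_{\theta}\sum_{a=1}^kL(\theta,a)\,(\tilde TP_{\theta,m}^N)(a)\le\mR_n(m)+C\rho_n .
\]
\end{theorem}

Part (a) says that we may behave as if the estimated score had been used to run an experiment on $n$ new units. Part (b) emulates any analysis of a trial randomized by a fair coin. The factor $2c'$ is the fraction of units that rejection sampling would keep. Part (c) says that one procedure attains the known-design risk at every $m$. No procedure on $N$ observations can have worst-case risk over $\Theta$ below $\mR_N(m)$. The minimax risks with known and unknown $m$ therefore agree, up to a factor $1+o(1)$ in the sample size and an additive $o(1)$.

Confidence sets need only $k=2$, whatever the dimension of the target.

\begin{corollary}[\textbf{Honest Confidence Sets}]\label{cor:cs}
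Let the conditions of Theorem \ref{thm:te} hold with $k=2$. Let $\psi(\theta)$ take values in any set. For each $m$, let $S_m$ be a confidence set based on $n$ observations whose coverage under every $P_{\theta,m}$ is at least $1-\alpha$. Then there is a randomized set $\tilde S$, based on $N$ observations, such that for all $\theta$, $m$ and candidate values $\vartheta$,
\[
\big|P^N_{\theta,m}(\vartheta\in\tilde S)-\E_{\theta,m}\big[P^n_{\theta,\hat m}(\vartheta\in S_{\hat m})\big]\big|\le C\rho_n .
\]
In particular, $\tilde S$ has coverage at least $1-\alpha-C\rho_n$, uniformly over $\Theta\times\mM$.
\end{corollary}

\begin{remark}
The target may be the LATE under a weak instrument, the whole LQTE process, or the value of an optimal policy with ties. The probability of excluding each false value is preserved along with coverage. If $S_m$ is a band, however, $\tilde S$ need not be one. In the same way, a loss that is an average of bounded pointwise losses can be treated one point at a time. Only the number of outputs at a single point then enters $\delta_n$.
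\end{remark}

\section{General Theory: Ignorable Mechanisms in Arbitrary Decision Problems}\label{sec:general}

\subsection{Setting and the Orthogonality Condition}
Let $W=(X,V)$, where $X$ may be constant. Let $\{P_\theta:\theta\in\Theta\}$ be any family of laws with densities $p_\theta(x)p_\theta(v\mid x)$ with respect to a $\sigma$-finite product measure. We call draws from $P_\theta$ \emph{experimental}. The \emph{observational} draws have law
\[
dP_{\theta,h}=(1+h)\,dP_\theta,\qquad(\theta,h)\in\Theta\times\mH,
\]
where $\mH$ is a class of measurable functions $h\ge-1$.

\begin{assumption}[Orthogonality]\label{ass:orth}
$\E_\theta[h(W)\mid X]=0$ almost surely, for all $\theta\in\Theta$ and $h\in\mH$.
\end{assumption}

This is Neyman's condition stated for likelihoods. It gives $\int h\,(dP_\theta-dP_{\theta'})=0$, so $h$ is orthogonal to every direction in which the model can move. It holds in the setting of Section \ref{sec:setting}. Fix a reference score $m_0$, and take
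\[
P_\theta=P_{\theta,m_0},\qquad 1+h=\frac{m(X)^Z\{1-m(X)\}^{1-Z}}{m_0(X)^Z\{1-m_0(X)\}^{1-Z}} .
\]

\subsection{Regularity Conditions and Results}
Fix an integer $N\ge2$, and put $q=2\vee\log N$. We measure size by the seminorm
\begin{equation}\label{eq:norm}
\|f\|=\sup_{\theta,F}\Big(\E_\theta\max_{\theta'\in F}\E_{\theta'}\big[|f(W)|^q\mid X\big]\Big)^{1/q},
\end{equation}
where $F$ ranges over finite subsets of $\Theta$. It is at most the supremum norm. It equals $\sup_\theta\|f\|_{P_\theta,q}$ if $X$ is constant, or if $f$ depends only on $(X,Z)$ in the setting of Section \ref{sec:setting}.

Suppose that $\|h\|\le\epsilon$ for all $h\in\mH$. Let $H(u)\in[0,\infty]$ be the logarithm of the smallest number of balls of radius $u$ that cover $\mH$. Define the prediction regret
\[
R=N\wedge\inf_{(\hat P_j)}\sup_\theta\sum_{j=0}^{N-1}\E_\theta\,\KL\big(P_\theta(\cdot\mid X)\,\big\|\,\hat P_j(\cdot\mid X)\big).
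\]
Here $\hat P_j$ is a conditional law estimated from $j$ experimental observations, and $X$ is a new draw. Finally, let
\[
J=\int_0^\epsilon\sqrt{H(u)\wedge R}\,du .
\]

\begin{theorem}[\textbf{Orthogonality for Arbitrary Procedures}]\label{thm:main}
Suppose that Assumption \ref{ass:orth} holds. Let $n,r\ge1$, $n+r\le N$ and $k\ge2$. For every procedure $T$ on $n$ observations with $k$ outputs, there is a procedure $\tilde T$ on $n+r$ observations such that
\begin{equation}\label{eq:main}
\sup_{\theta\in\Theta,\,h\in\mH}\big\|\tilde TP_{\theta,h}^{n+r}-TP_\theta^n\big\|_{\TV}\le b:=C_0\Big\{\Big(\frac Nr\,\epsilon\log k\Big)^{1/2}+\Big(\frac Nr\,J\sqrt{\log k}\Big)^{2/3}\Big\},
\end{equation}
where $C_0$ is a universal constant.
\end{theorem}

If $\epsilon\log k\to0$ and $J^2\log k\to0$, then $b\to0$ for some choice of $r=o(n)$ and $N=n+r$. The theorem places no condition on the family $\{P_\theta\}$ beyond domination. Its members may be mutually singular, and a single observation may be decisive.

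\begin{remark}[Outline of the proof]
By duality it suffices to compare Bayes risks under a prior that may couple $h$ with $\theta$. We replace one experimental observation at a time by an observational one. To first order, the change in the softened Bayes action is a score of the model, and so it is orthogonal to $h$. What remains is at most $\epsilon$ times the change in the action, times the change in beliefs about $h$ and the loss. Both changes are paid for by bounded potentials.
\end{remark}

We now let a preliminary estimator choose the reference mechanism. Consider laws $P_{\theta,\eta}$, for $(\theta,\eta)\in\Theta\times\mM$, with densities of the form $g_\theta(w)\eta(w)$. Suppose that $\eta>0$ and that the law of $X$ does not depend on $\eta$. We call such an $\eta$ an \emph{ignorable mechanism}. For any $\eta_0\in\mM$, Assumption \ref{ass:orth} holds with $P_\theta=P_{\theta,\eta_0}$ and $h=\eta/\eta_0-1$. Write $\|\cdot\|_{\eta_0}$ for the corresponding seminorm \eqref{eq:norm}, with $N=n+3r$. Say that $\eta$ and $\eta_0$ are \emph{$\epsilon$-close} if $\|\eta/\eta_0-1\|_{\eta_0}\le\epsilon$ and $\|\eta_0/\eta-1\|_\eta\le\epsilon$.

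\begin{assumption}[Estimation of the mechanism]\label{ass:pilot}
There is an estimator $\hat\eta$, based on $r$ observations and taking finitely many values in $\mM$, that is $\epsilon$-close to $\eta$ with probability at least $1-\Delta$ under every $P_{\theta,\eta}$. For each value $\eta_0$ of $\hat\eta$, the class $\{\eta/\eta_0-1:\eta\text{ is $\epsilon$-close to }\eta_0\}$ has entropy integral at most $J$.
\end{assumption}

\begin{theorem}[\textbf{The Value of Knowing an Ignorable Mechanism}]\label{thm:ign}
Suppose that Assumption \ref{ass:pilot} holds. Let $N=n+3r$, let $b$ be as in \eqref{eq:main}, and let all procedures have $k$ outputs.

(a) For every family $(T_\eta)$ of procedures on $n$ observations, there is a procedure $\tilde T$ with
\[
\sup_{\theta,\eta}\big\|\tilde TP^N_{\theta,\eta}-\E_{\theta,\eta}\big[T_{\hat\eta}P^n_{\theta,\hat\eta}\big]\big\|_{\TV}\le\Delta+b .
\]

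(b) For every loss $L:\Theta\times[k]\to[0,1]$, there is a procedure on $N$ observations whose risk at every $(\theta,\eta)$ is at most $\mR_n(\eta)+2\Delta+2b$. Here $\mR_n(\eta)$ is defined as in \eqref{eq:risk}.
\end{theorem}

\begin{example}[\textbf{Product Rates}]\label{ex:product}
We always have $J\le\epsilon\sqrt R$. Suppose that the conditional law of the outcome can be predicted with average Kullback--Leibler error $\tau^2$, so that $R\le N\tau^2$. Then $J\to0$ if $\epsilon\tau=o(n^{-1/2})$. This is the product-rate condition of \cite{DML}, with the whole conditional law in place of the regression function and $\|\cdot\|$ in place of the $L^2$ norm. It needs no bound on the entropy of $\mM$ and no estimate of the law of $X$.
\end{example}

\begin{example}[\textbf{Smooth Propensity Scores}]
Let $\mM$ be a H\"older ball of smoothness $\alpha>d/2$ on $[0,1]^d$, bounded away from $0$ and $1$. Then $H(u)\le Cu^{-d/\alpha}$, so $J\le C\epsilon^{1-d/(2\alpha)}$. For fixed $k$, it suffices that $m$ can be estimated consistently in the supremum norm, uniformly over the model.
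\end{example}

\begin{example}[\textbf{Other Mechanisms}]
For sequentially ignorable treatments, $\eta$ is the product of the assignment probabilities given the past. For data coarsened at random, $\eta$ is the coarsening probability. In a regression problem, we may take $X$ constant and let $\eta$ be the density of the regressors. In each case Theorem \ref{thm:ign} bounds the value of knowing $\eta$ for all finite decision problems about the remaining part of the likelihood.
\end{example}

\section{Theory: Limits of Emulation}\label{sec:limits}

In this section $X$ is uniform on $\{-1,1\}^p$, $f(X)=X$, $D=Z$, and
\[
\mB=\{\beta:\|\beta\|_0\le s,\ \|\beta\|_1\le1\}.
\]
Assumption \ref{ass:sparse} holds with $A=1$, by Khintchine's inequality. Fix an integer $K\ge1$.

\begin{proposition}[\textbf{The Sparsity Condition}]\label{prop:s}
Suppose that $p\ge n^2$, $\log p\le n$ and $s\log p/\sqrt n\to\infty$. There is a problem of testing the average treatment effect on a binary outcome with $\sup_m\mR_n(m)\to0$, in which every test based on $Kn$ observations has worst-case error probability at least $1/2-o(1)$ when $m$ is unknown.
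\end{proposition}

For tests, Theorem \ref{thm:te} requires $s\log\bar p\,\sqrt{\log n}=o(\sqrt n)$. The threshold is thus located up to a factor $\sqrt{\log n}$. The proof of the proposition follows the familiar pattern of \cite{RTLV,CG}.

\begin{proposition}[\textbf{The Number of Outputs}]\label{prop:k}
Let $s=1$, $p=n^3$ and $n_*=\lceil n/K\rceil$. Let $\Theta$ consist of the models $Y=g(X,Z)$, where $g$ is any function with values in $[n^2]$. For every sequence of Markov kernels $\tilde T$ from samples of size $Kn$ to samples of size $n_*$,
\[
\sup_{\theta,m}\big\|\tilde TP_{\theta,m}^{Kn}-P_{\theta,1/2}^{n_*}\big\|_{\TV}\to1 .
\]
\end{proposition}

In this model Theorem \ref{thm:te} emulates every analysis that reports at most $\sqrt n/\log^2n$ bits. Yet no single synthetic data set can serve all analyses at once. We do not know the sharp dependence on $k$ between these two extremes.

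\appendix

\section{Notation}
We write $\|f\|_{P,q}$ for the $L^q(P)$ norm and $\|Q-Q'\|_{\TV}=\sup_S|Q(S)-Q'(S)|$. For vectors, $\|\cdot\|_0$ counts nonzero entries, and $\|\cdot\|_1$ and $\|\cdot\|_2$ are the usual norms. Entropies use natural logarithms. The letter $C$ denotes a constant that may change from line to line. It is universal in Appendices \ref{app:tools} and \ref{app:main}, and depends only on $A$ and $\gamma$ in Appendix \ref{app:te}.

\section{Key Tools: Softened Bayes Actions}\label{app:tools}

Fix $\lambda\ge1$. For $\ell\in[0,1]^k$ and a probability vector $\sigma$ on $[k]$, let
\[
G(\ell,\sigma)=\ip{\sigma}{\ell}+\lambda^{-1}\KL(\sigma\|\mathrm{unif}),\qquad \mathsf V(\ell)=\min_\sigma G(\ell,\sigma).
\]
The minimizer is $\pi_a\propto e^{-\lambda\ell_a}$, and direct calculation gives
\begin{equation}\label{eq:gibbs}
G(\ell,\sigma)=\mathsf V(\ell)+\lambda^{-1}\KL(\sigma\|\pi).
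\end{equation}
The function $\mathsf V$ is concave, takes values in $[0,1]$, and satisfies
\begin{equation}\label{eq:soft}
\min_a\ell_a\le\mathsf V(\ell)\le\min_a\ell_a+\lambda^{-1}\log k .
\end{equation}

\begin{lemma}\label{lem:gibbs}
Let $\pi$ and $\pi'$ be the minimizers for $\ell,\ell'\in[0,1]^k$, and let $\kappa=\KL(\pi\|\pi')$.

(a) $\kappa\le2\lambda$ and $\KL(\pi'\|\pi)\le3\lambda\kappa$.

(b) $\pi'-\pi=M(\ell'-\ell)+\zeta$, where the matrix $M$ depends only on $\pi$ and $\lambda$, and $\|\zeta\|_1\le2\kappa$.

(c) For $d\in[0,2]^k$, we have $\sum_a|\pi_a'-\pi_a|d_a\le2(\kappa\sum_a\pi_ad_a^2)^{1/2}+2\kappa$.
\end{lemma}

\begin{proof}
Let $u_a=\log(\pi'_a/\pi_a)$. Up to an additive constant, $u_a$ equals $-\lambda(\ell'_a-\ell_a)$. Since $\min u\le0\le\max u$, we have $|u_a|\le2\lambda$. Also
\[
\kappa=-\ip\pi u=\sum_a\pi_a(e^{u_a}-1-u_a),\qquad\KL(\pi'\|\pi)=\sum_a\pi_a(u_ae^{u_a}-e^{u_a}+1).
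\]
Part (a) follows from the inequality $ue^u-e^u+1\le(1+u_+)(e^u-1-u)$. For $u\ge0$, this reduces to $e^u\ge1+u+u^2/2$. For $u\le0$, the difference of the two sides vanishes at $0$ and has derivative $e^u(1-u)-1\le0$.

For (b), take $M=-\lambda\{\mathrm{diag}(\pi)-\pi\pi^\top\}$. The $a$th entry of $M(\ell'-\ell)$ is $\pi_a(u_a+\kappa)$. Hence $\zeta_a=\pi_a(e^{u_a}-1-u_a)-\pi_a\kappa$, and $\|\zeta\|_1\le2\kappa$.

For (c), let $z_a=|\sqrt{\pi_a'}-\sqrt{\pi_a}|$. Then $|\pi'_a-\pi_a|\le2\sqrt{\pi_a}z_a+z_a^2$ and $\sum_az_a^2\le\kappa$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Proofs for Section \ref{sec:general}}\label{app:main}

\subsection{Proof of Theorem \ref{thm:main}}

\textsc{Step 0} (Reduction to Bayes risks).
Let $\nu$ be the dominating measure. The procedures on $n+r$ observations form a convex weak$^*$ compact subset of $L^\infty(\nu^{n+r})^k$. For $\omega=(\theta,h,S)$ with $S\subset[k]$, the map
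\[
\tilde T\mapsto(\tilde TP_{\theta,h}^{n+r})(S)-(TP_\theta^n)(S)
\]
is affine and continuous. We must find a $\tilde T$ at which all these maps are at most $b$. By compactness, it suffices to do so for each finite set $\Omega$ of triples $\omega$. By the minimax theorem, it then suffices to do so on average under each prior on $\Omega$.

Fix such a prior. Write $\theta_\omega$ and $h_\omega$ for the components of $\omega$, and let $L_a(\omega)=1(a\in S)$. Given $\omega$, let $\mD_{ij}$ consist of $i$ observational and $j$ experimental draws, all independent. Define
\[
v(i,j)=\E\,\mathsf V\big(\E[L(\omega)\mid\mD_{ij}]\big).
\]
By concavity, $v$ is nonincreasing in each argument. By \eqref{eq:soft}, the Bayes risk with $n+r$ observational draws is at most $v(n+r,0)$. Likewise, the average risk of $T$ is at least $v(0,n)-\lambda^{-1}\log k$. It therefore suffices to show that, for some $\lambda\ge1$,
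\begin{equation}\label{eq:goal}
v(n+r,0)-v(0,n)+\lambda^{-1}\log k\le b .
\end{equation}
We may assume $\epsilon>0$, since otherwise $P_{\theta,h}=P_\theta$.

\smallskip
\textsc{Step 1} (Replacing one observation).
Fix $(i,j)$ and write $\mD=\mD_{ij}$. Let $W=(X,V)$ be a further experimental draw. Let $\mu$ and $\mu'$ be the posteriors of $\omega$ given $(\mD,X)$ and given $(\mD,W)$. Let $\ell$ and $\ell'$ be the corresponding posterior means of $L(\omega)$. Define $\pi$, $\pi'$ and $\kappa$ as in Lemma \ref{lem:gibbs}. Finally, let $\tilde\omega$ be a draw from $\mu$ that is independent of $(\omega,W)$ given $(\mD,X)$.

Multiplying the joint law of $(\omega,\mD,W)$ by $1+h_\omega(W)$ makes $W$ observational. In that case we may still use the action distribution $\pi'$, although it is not optimal. Hence
\[
v(i+1,j)\le\E\big[\{1+h_\omega(W)\}G(L(\omega),\pi')\big]=v(i,j+1)+\E\big[h_\omega(W)G(L(\omega),\pi')\big].
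\]
By Assumption \ref{ass:orth}, $\E[h_\omega(W)G(L(\omega),\pi)]=0$. By \eqref{eq:gibbs},
\[
G(L(\omega),\pi')-G(L(\omega),\pi)=\ip{\pi'-\pi}{L(\omega)-\ell}+\lambda^{-1}\KL(\pi'\|\pi).
\]
Therefore $v(i+1,j)-v(i,j+1)\le I+II+III$, where
\begin{align*}
I&=\lambda^{-1}\E\big[h_\omega(W)\KL(\pi'\|\pi)\big],\\
II&=\E\big[h_{\tilde\omega}(W)\ip{\pi'-\pi}{L(\tilde\omega)-\ell}\big],\\
III&=\E\big[h_\omega(W)\ip{\pi'-\pi}{L(\omega)-\ell}\big]-II .
\end{align*}

We record a truncation bound. Let $f_\omega$, $\omega\in\Omega$, be functions with $\|f_\omega\|\le u$, and let $\bar\omega$ be either $\omega$ or $\tilde\omega$. The pair $(\tilde\omega,X)$ has the same law as $(\omega,X)$. Given $(\omega,\tilde\omega,\mD,X)$, the draw $W$ follows the conditional law indexed by $\theta_\omega$. Thus \eqref{eq:norm} gives $\E|f_{\bar\omega}(W)|^q\le u^q$, and so
\begin{equation}\label{eq:trunc}
\E\big(|f_{\bar\omega}(W)|-e^2u\big)_+\le u\,e^{-2(q-1)}\le u/N .
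\end{equation}

\smallskip
\textsc{Step 2} (Bounding $I$ and $II$).
For each fixed $h\in\mH$, Assumption \ref{ass:orth} gives $\E[h(W)\mid\omega,\mD,X]=0$. This holds whether or not $h=h_\omega$. Consequently,
\[
\E\big[h(W)(\ell'-\ell)\mid\mD,X\big]=\E\big[h(W)\{L(\omega)-\ell\}\mid\mD,X\big]=0 .
\]
Now insert Lemma \ref{lem:gibbs}(b) in $II$, and condition on $(\tilde\omega,\mD,X)$. The term $M(\ell'-\ell)$ contributes zero. Hence $|II|\le2\E[|h_{\tilde\omega}(W)|\kappa]$. Lemma \ref{lem:gibbs}(a) gives $|I|\le3\E[|h_\omega(W)|\kappa]$. Put $\bar\kappa_{ij}=\E\kappa$. By \eqref{eq:trunc} and $\kappa\le2\lambda$,
\begin{equation}\label{eq:I}
|I|+|II|\le C\epsilon\,(\bar\kappa_{ij}+\lambda/N).
\end{equation}

\smallskip
\textsc{Step 3} (Bounding $III$ by chaining).
Let $\epsilon_l=2^{-l}\epsilon$. For $l\ge1$, take a minimal $\epsilon_l$-net of the finite set $\{h_\omega:\omega\in\Omega\}$, and let $h^l_\omega$ be a point of the net nearest to $h_\omega$. Put $h^0_\omega=0$. The label $U_l(\omega)=(h^l_\omega,h^{l-1}_\omega)$ takes at most $e^{2H(\epsilon_l)}$ values, and $\|h^l_\omega-h^{l-1}_\omega\|\le3\epsilon_l$.

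Let $f_{l,\omega}$ be the increment $h^l_\omega-h^{l-1}_\omega$ clipped to $[-3e^2\epsilon_l,3e^2\epsilon_l]$. By \eqref{eq:trunc}, for $\bar\omega\in\{\omega,\tilde\omega\}$,
\[
\E\Big|h_{\bar\omega}(W)-\sum_{l\ge1}f_{l,\bar\omega}(W)\Big|\le3\epsilon/N .
\]
The inner products in $III$ are at most $2$ in absolute value. Replacing $h$ by $\sum_lf_l$ therefore changes $III$ by at most $12\epsilon/N$.

Given $(\mD,W)$, the variables $\omega$ and $\tilde\omega$ have laws $\mu'$ and $\mu$. Moreover, $f_{l,\omega}(W)\{L_a(\omega)-\ell_a\}$ depends on $\omega$ only through $(U_l,L_a)$, and is bounded by $3e^2\epsilon_l$. Let $d_{la}\in[0,2]$ be the $\ell_1$ distance between the laws of $(U_l,L_a)$ under $\mu'$ and under $\mu$. Then
\[
|III|\le\frac{12\epsilon}N+3e^2\sum_{l\ge1}\epsilon_l\,\E\sum_a|\pi'_a-\pi_a|\,d_{la}.
\]
Put $\bar d_{ijl}=\E\sum_a\pi_ad_{la}^2$. Lemma \ref{lem:gibbs}(c), the Cauchy--Schwarz inequality and \eqref{eq:I} give
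\begin{equation}\label{eq:swap}
v(i+1,j)-v(i,j+1)\le B_{ij}:=C\Big\{\epsilon\bar\kappa_{ij}+\frac{\epsilon\lambda}N+\sum_{l\ge1}\epsilon_l\sqrt{\bar\kappa_{ij}\bar d_{ijl}}\Big\}.
\end{equation}

\smallskip
\textsc{Step 4} (Potentials).
We claim that, for every $i$ and $l$,
\begin{equation}\label{eq:pot}
\sum_{j=0}^{N-1}\bar\kappa_{ij}\le\lambda,\qquad\sum_{j=0}^{N-1}\bar d_{ijl}\le8\{\lambda+H(\epsilon_l)\wedge R\}.
\end{equation}

(i) By \eqref{eq:gibbs}, $\kappa/\lambda=G(\ell',\pi)-\mathsf V(\ell')$. By the martingale property and concavity,
\[
\E G(\ell',\pi)=\E\,\mathsf V(\ell)\le v(i,j).
\]
Thus $\bar\kappa_{ij}\le\lambda\{v(i,j)-v(i,j+1)\}$. The sum over $j$ telescopes, and $0\le v\le1$.

(ii) For a law $\xi$ on $\Omega$, let $c_a(\xi)$ be the entropy of $(U_l,L_a)$ under $\xi$, and let $\ell(\xi)$ be the mean of $L$. Define
\[
\Phi(\xi)=\min_\sigma\big\{\lambda G(\ell(\xi),\sigma)+\ip\sigma{c(\xi)}\big\}.
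\]
This is a minimum of concave functions of $\xi$, so it is concave. It takes values in $[0,\lambda+2H(\epsilon_l)+\log2]$. At $\xi=\mu$ the minimizer is $\sigma_a\propto\pi_ae^{-c_a(\mu)}$. Since $L_a$ is binary, all the $c_a(\mu)$ lie within an interval of length $\log2$. Hence $\sigma_a\ge\pi_a/2$.

The difference $c_a(\mu)-\E[c_a(\mu')\mid\mD,X]$ is the conditional mutual information between $(U_l,L_a)$ and $W$. By Pinsker's inequality, it is at least $\E[d_{la}^2\mid\mD,X]/2$. Using the same $\sigma$ to bound $\Phi(\mu')$ from above, we obtain
\[
\E\Phi(\mu)-\E\Phi(\mu')\ge\E\sum_a\sigma_a\{c_a(\mu)-c_a(\mu')\}\ge\bar d_{ijl}/4 .
\]
By concavity, $\E\Phi(\mu)$ is at most the mean of $\Phi$ at the posterior given $\mD_{ij}$. Also, $\E\Phi(\mu')$ equals the mean of $\Phi$ at the posterior given $\mD_{i,j+1}$. The sum over $j$ therefore telescopes, and
\[
\sum_j\bar d_{ijl}\le4\{\lambda+2H(\epsilon_l)+\log2\}\le8\{\lambda+H(\epsilon_l)\}.
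\]

(iii) We have $d_{la}^2\le4$ and $d_{la}^2\le2\KL(\mu'\|\mu)$. The mean of $\KL(\mu'\|\mu)$ is the mutual information between $\omega$ and $W$ given $(\mD,X)$. This information is at most the expected divergence from $P_{\theta_\omega}(\cdot\mid X)$ to any predictive law built from $(\mD,X)$. Choose a predictor that uses only the $j$ experimental draws in $\mD$, and sum over $j$. This gives $\sum_j\bar d_{ijl}\le4R$, and \eqref{eq:pot} follows.

By monotonicity of $H$, we have $\sum_{l\ge1}\epsilon_l\sqrt{H(\epsilon_l)\wedge R}\le2J$. Combining this with \eqref{eq:swap}, \eqref{eq:pot} and the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:row}
\sum_{j=0}^{N-1}B_{ij}\le C\big(\epsilon\lambda+J\sqrt\lambda\big)\qquad\text{for every }i .
\end{equation}

\smallskip
\textsc{Step 5} (Averaging over the sample size).
Let $n<t\le n+r$. By monotonicity of $v$ and \eqref{eq:swap},
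\[
v(n+r,0)-v(0,n)\le v(t,0)-v(0,t)\le\sum_{i+j=t-1}B_{ij}.
\]
Average over the $r$ values of $t$. Each pair $(i,j)$ occurs at most once and satisfies $0\le i,j<N$. Since $B_{ij}\ge0$, \eqref{eq:row} gives
\[
v(n+r,0)-v(0,n)\le C\,\frac Nr\,\big(\epsilon\lambda+J\sqrt\lambda\big).
\]
Let $b_0$ be the expression in braces in \eqref{eq:main}. If $b_0>\log2$, the theorem is trivial for $C_0\ge2$. Otherwise take $\lambda=b_0^{-1}\log k\ge1$. Each of $\lambda^{-1}\log k$, $(N/r)\epsilon\lambda$ and $(N/r)J\sqrt\lambda$ is then at most $b_0$. This proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem \ref{thm:ign}}
(a) For each value $\eta_0$ of $\hat\eta$, apply Theorem \ref{thm:main} to $T_{\eta_0}$ and the class in Assumption \ref{ass:pilot}. This gives a procedure $\tilde T_{\eta_0}$ on $n+r$ observations. Compute $\hat\eta$ from the first $r$ observations, and apply $\tilde T_{\hat\eta}$ to the next $n+r$. Given $\hat\eta$, the total variation error is at most $b$ whenever $\hat\eta$ and $\eta$ are $\epsilon$-close. Averaging over $\hat\eta$ proves (a). The same argument applies to procedures on $n+r$ observations, and then uses $n+3r=N$ observations in all.

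(b) Let $\eta$ and $\eta_0$ be $\epsilon$-close. Apply Theorem \ref{thm:main} to the family $\{P_{\theta,\eta}\}$ and the one-element class $\{\eta_0/\eta-1\}$, whose entropy integral is zero. This shows that
\[
\mR_{n+r}(\eta_0)\le\mR_n(\eta)+b .
\]
Let $T_{\eta_0}$ attain $\mR_{n+r}(\eta_0)$; it exists by the compactness noted in Step 0. By the last sentence of the proof of (a), some procedure on $N$ observations has risk at most
\[
\E\,\mR_{n+r}(\hat\eta)+\Delta+b\le\mR_n(\eta)+2\Delta+2b .
\]
\qed

\section{Proofs for Section \ref{sec:te}}\label{app:te}

\subsection{Proof of Theorem \ref{thm:te}}
We verify Assumption \ref{ass:pilot} for $\eta_\beta(w)=m(x)^z\{1-m(x)\}^{1-z}$, where $m=\Lambda(f'\beta)$. Write $\rho=\rho_n$ and $\tau_0=\sqrt{s\log\bar p/n}$. Since $\delta_n\le1$, we have $r\le n$, $N\le4n$ and $\tau_0\le C$.

\smallskip
\textsc{Step 1} (Entropy).
By Assumption \ref{ass:sparse}(i) and (iii), $\|\beta\|_2\le A^2$ on $\mB$. Let $H_{\mB}(u)$ be the logarithm of the size of a smallest Euclidean $u$-net of $\mB$ with points in $\mB$. For $u\le\tau_0$, apply Assumption \ref{ass:sparse}(ii) with $t=(4A\tau_0/u)^{1/\gamma}$. Then cover the bounded $ts$-sparse vectors to accuracy $u/4$, and move the centers into $\mB$. This gives
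\[
H_{\mB}(u)\le ts\log(Cp/u)\le Cs\log\bar p\;(\tau_0/u)^{1/\gamma}\log(e\tau_0/u).
\]
For $u\ge\tau_0$, we have $H_{\mB}(u)\le Cs\log\bar p$. Since $\gamma>1/2$,
\begin{equation}\label{eq:ent}
\int_0^\tau\sqrt{H_{\mB}(u)}\,du\le C\tau\sqrt{s\log\bar p}\qquad\text{for all }\tau\ge\tau_0 .
\end{equation}

\smallskip
\textsc{Step 2} (Preliminary estimator).
We use the oracle inequality for least squares over a finite class \cite[Theorem 7.1]{GKKW}. It states the following. Suppose that the response and the functions in a finite class $\mathcal F$ take values in $[0,1]$. Then the least squares fit $\hat m\in\mathcal F$ from $r$ observations satisfies
\[
\E\|\hat m-m\|^2_{P,2}\le2\min_{m'\in\mathcal F}\|m'-m\|_{P,2}^2+C(1+\log|\mathcal F|)/r .
\]
Regress $Z$ on $X$ over the class $\mathcal F$ given by a smallest $\tau_0$-net of $\mB$. We obtain $\hat m=\Lambda(f'\hat\beta)$ with $\E\|\hat m-m\|_{P,2}^2\le Cs\log\bar p/r$.

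The function $\Lambda$ is bi-Lipschitz on $[-A,A]$. By Assumption \ref{ass:sparse}(iii), the same bound therefore holds for $\E\|\hat\beta-\beta\|_2^2$. By Markov's inequality, with probability at least $1-\rho$,
\[
\|\hat\beta-\beta\|_2\le\tau:=C\tau_0/\rho ,
\]
where we take $C\ge1$.

\smallskip
\textsc{Step 3} (The bound $b$).
All mechanisms in the model are at least $c'$. By Assumption \ref{ass:sparse}(iii), for all $\beta_0,\beta_1,\beta_2\in\mB$,
\[
\big\|(\eta_{\beta_1}-\eta_{\beta_2})/\eta_{\beta_0}\big\|_{\eta_{\beta_0}}\le\Gamma\|\beta_1-\beta_2\|_2,\qquad\Gamma:=C\sqrt{\log n}.
\]
Thus $H(u)\le H_{\mB}(u/\Gamma)$. By \eqref{eq:ent}, Assumption \ref{ass:pilot} holds with
\[
\Delta=\rho,\qquad\epsilon=\Gamma\tau,\qquad J=C\Gamma\tau\sqrt{s\log\bar p}.
\]
We have $N/r\le4/\rho$. By the definition of $\delta_n$, both $(N/r)\epsilon\log k$ and $(N/r)J\sqrt{\log k}$ are at most $C\rho^{-2}\delta_n^{1/2}=C\rho^2$. Hence $b\le C\rho$. Parts (a) and (c) now follow from Theorem \ref{thm:ign}.

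\smallskip
\textsc{Step 4} (The fair coin).
Given $n$ observations with a known mechanism $\eta$, keep each one with probability $c'/\eta(W)$. The number kept is binomial with parameters $n$ and $2c'$. Given this number, the kept observations are independent with law $P_{\theta,1/2}$. Let $T_m$ apply $T$ to the first $n_*$ of them, and return $1$ if there are too few. By Chebyshev's inequality, there are too few with probability at most $1/(4\rho^2n)\le C\rho$. Part (b) follows from part (a). \qed

\subsection{Proof of Corollary \ref{cor:cs}}
For each $\vartheta$, apply Theorem \ref{thm:te}(a) to the procedures $T_m=1(\vartheta\in S_m)$. Let $\tilde S$ consist of those $\vartheta$ for which the resulting procedure returns $1$. For the coverage statement, take $\vartheta=\psi(\theta)$, which does not depend on $m$. \qed

\section{Proofs for Section \ref{sec:limits}}

\subsection{Proof of Proposition \ref{prop:s}}
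Put
\[
s_0=s\wedge\big\lfloor\sqrt{n/\log p}\big\rfloor,\qquad a^2=\frac{\log p}{Kn},\qquad t_n=\frac{s_0a^2}8 .
\]
Then $s_0a\le1$ and $\sqrt n\,t_n\to\infty$. Let $Y=0$ when $Z=0$, and let $g(x)=\Pr(Y=1\mid Z=1,X=x)$. The average treatment effect is $\E g(X)$. We test $\E g(X)=1/2$ against $\E g(X)\ge1/2+t_n$. When $m$ is known, the sample mean of $ZY/m(X)$ is unbiased with variance $O(1/n)$. Hence $\sup_m\mR_n(m)\to0$.

For the lower bound, take $m=g=1/2$ under the null. Under the alternative, form $s_0$ disjoint blocks of $\lfloor p/s_0\rfloor$ coordinates. Let $S$ contain one uniformly chosen coordinate from each block. Put $\beta=a1_S$ and $g=1/(4m)=(1+e^{-x'\beta})/4$, which is less than $1$. Then
\[
\E g(X)=\{1+(\cosh a)^{s_0}\}/4\ge1/2+t_n .
\]
Let $\phi_S(x)=\tanh(x'\beta/2)$. Given $X$, the values $(1,1)$, $(1,0)$ and $(0,0)$ of $(Z,Y)$ have probabilities $1/4$, $1/4+\phi_S/2$ and $1/2-\phi_S/2$. Under the null, the product of the one-observation likelihood ratios for $S$ and $S'$ therefore has mean $1+\frac32\E\phi_S\phi_{S'}$.

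The functions $\phi_S$ and $\phi_{S'}$ are independent given the coordinates in $S\cap S'$. Their conditional means are odd, $1/2$-Lipschitz functions of $a\sum_{j\in S\cap S'}X_j$. Hence $|\E\phi_S\phi_{S'}|\le a^2|S\cap S'|/4$. For independent $S$ and $S'$, the size $|S\cap S'|$ is binomial with parameters $s_0$ and $1/\lfloor p/s_0\rfloor$. The chi-squared divergence between the mixture and the null, for $Kn$ observations, thus satisfies
\[
1+\chi^2\le\E\exp\big(\tfrac38Kna^2|S\cap S'|\big)\le\exp\big(2s_0^2p^{-5/8}\big)\to1,
\]
since $s_0^2\le n\le p^{1/2}$. \qed

\subsection{Proof of Proposition \ref{prop:k}}
Let $\epsilon^2=\log n/(Kn)$. Draw $g$ and $j\in[p]$ uniformly and independently, and let $m(x)=(1+\epsilon x_j)/2$. This score belongs to $\mM$ for large $n$. Let $\mathcal E$ be the set of samples of size $n_*$ with the following three properties:
\begin{itemize}
\item the values of $x$ are distinct;
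\item every outcome equals $g(x,z)$;
\item the sum of $(2z-1)x_j$ over the sample is at most $n_*\epsilon/2$.
\end{itemize}
Since $n_*\epsilon^2\to\infty$, Hoeffding's inequality gives $P^{n_*}_{\theta,1/2}(\mathcal E)\to1$, uniformly in $(g,j)$. We show that the output of $\tilde T$ lies in $\mathcal E$ with probability tending to zero, on average over $(g,j)$.

Given the data, the value of $g$ at an unobserved pair $(x,z)$ is uniform on $[n^2]$. So the output lies in $\mathcal E$ and contains an unobserved pair with probability at most $n^{-2}$. Otherwise, an output in $\mathcal E$ consists of a set $S$ of $n_*$ observed units.

Put $\xi_{ij}=(2Z_i-1)X_{ij}$. Let $Q$ be the law of the data when $m=1/2$, under which the $\xi_{ij}$ are independent fair signs. The likelihood ratio of index $j$ with respect to $Q$ is $\Gamma_j=\prod_{i\le Kn}(1+\epsilon\xi_{ij})$. The remaining probability is therefore at most
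\[
\E_Q\max_{|S|=n_*}\frac1p\sum_{j=1}^p\Gamma_j\,1\Big(\sum_{i\in S}\xi_{ij}\le n_*\epsilon/2\Big).
\]
For fixed $S$, the summands are independent. By Hoeffding's inequality under the tilted law, each has mean at most $e^{-n_*\epsilon^2/8}$. There are at most $2^{Kn}$ sets $S$, and $\E_Q\Gamma_j^2=(1+\epsilon^2)^{Kn}\le n$. Symmetrization and the maximal inequality for finitely many Rademacher sums bound the last display by
\[
e^{-n_*\epsilon^2/8}+2\sqrt{2Kn\log2\cdot n/p},
\]
which tends to zero. \qed

\begin{thebibliography}{99}\small
\bibitem{ARSSS} Aronow, P. M., J. M. Robins, T. Saarinen, F. S\"avje and J. Sekhon (2021). Nonparametric identification is not enough, but randomized controlled trials are. arXiv:2108.11342.
\bibitem{AAV} Asadi, A., E. Abbe and S. Verd\'u (2018). Chaining mutual information and tightening generalization bounds. \emph{NeurIPS} 31.
\bibitem{AIW} Athey, S., G. Imbens and S. Wager (2018). Approximate residual balancing: debiased inference of average treatment effects in high dimensions. \emph{J. R. Stat. Soc. B} 80.
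\bibitem{AW} Athey, S. and S. Wager (2021). Policy learning with observational data. \emph{Econometrica} 89.
\bibitem{BJ} Barber, R. F. and L. Janson (2022). Testing goodness-of-fit and conditional independence with approximate co-sufficient sampling. \emph{Ann. Statist.} 50.
\bibitem{BCFH} Belloni, A., V. Chernozhukov, I. Fern\'andez-Val and C. Hansen (2017). Program evaluation and causal inference with high-dimensional data. \emph{Econometrica} 85. arXiv:1311.2645.
\bibitem{BWBS} Berrett, T., Y. Wang, R. F. Barber and R. Samworth (2020). The conditional permutation test for independence while controlling for confounders. \emph{J. R. Stat. Soc. B} 82.
\bibitem{BWZ} Bradic, J., S. Wager and Y. Zhu (2019). Sparsity double robust inference of average treatment effects. arXiv:1905.00744.
\bibitem{CG} Cai, T. T. and Z. Guo (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. \emph{Ann. Statist.} 45.
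\bibitem{Chatterjee} Chatterjee, S. (2006). A generalization of the Lindeberg principle. \emph{Ann. Probab.} 34.
\bibitem{DML} Chernozhukov, V., D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey and J. Robins (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.} 21.
\bibitem{CCK} Chernozhukov, V., D. Chetverikov and K. Kato (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41.
\bibitem{FS} Foster, D. and V. Syrgkanis (2023). Orthogonal statistical learning. \emph{Ann. Statist.} 51.
\bibitem{GYCF} Gu, Y., Q. Yin, T. Cai and J. Fan (2026). Optimally taming biases in black-box models for efficient semiparametric estimation. arXiv:2606.06368.
\bibitem{GKKW} Gy\"orfi, L., M. Kohler, A. Krzy\.zak and H. Walk (2002). \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer.
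\bibitem{Hahn} Hahn, J. (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. \emph{Econometrica} 66.
\bibitem{HSG} Heng, S., Y. Shen and Z. Guo (2026). Propensity score propagation: a general framework for design-based inference with unknown propensity scores. arXiv:2601.13150.
\bibitem{KBRW} Kennedy, E., S. Balakrishnan, J. Robins and L. Wasserman (2024). Minimax rates for heterogeneous causal effect estimation. \emph{Ann. Statist.} 52.
\bibitem{KM} Korada, S. and A. Montanari (2011). Applications of the Lindeberg principle in communications and statistical learning. \emph{IEEE Trans. Inform. Theory} 57.
\bibitem{LeCam} Le Cam, L. (1964). Sufficiency and approximate sufficiency. \emph{Ann. Math. Statist.} 35.
\bibitem{LWW} Liu, L., X. Wang and Y. Wang (2023). Root-$n$ consistent semiparametric learning with high-dimensional nuisance functions under minimal sparsity. arXiv:2305.04174.
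\bibitem{Montanari} Montanari, A. (2008). Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.} 19.
\bibitem{RR} Robins, J. and Y. Ritov (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. \emph{Stat. Med.} 16.
\bibitem{RTLV} Robins, J., E. Tchetgen Tchetgen, L. Li and A. van der Vaart (2009). Semiparametric minimax rates. \emph{Electron. J. Stat.} 3.
\bibitem{Torgersen} Torgersen, E. (1991). \emph{Comparison of Statistical Experiments}. Cambridge University Press.
\bibitem{WS} Wang, Y. and R. D. Shah (2020). Debiased inverse propensity score weighting for estimation of average treatment effects with high-dimensional confounders. arXiv:2011.08661.
\bibitem{ZCL} Zhang, Y., Z. Chen and C. Leng (2026). CRT*: conditional randomization testing with heterogeneous external and unlabeled data. arXiv:2607.17859.
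\end{thebibliography}

\end{document}
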